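\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}}
\def\fd{\mathfrak{d}}
\def\fg{\mathfrak{g}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fs{\mathfrak{s}}
\def\fz{\mathfrak{z}}
\def\id{\mathrm{id}}
\def\ad{\mathrm{ad}}

\begin{document}

\title{Semidirect Lie Bialgebras and Short Gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a complex simple Lie algebra with a Belavin--Drinfeld Lie bialgebra structure. Zwicknagl classified the simple $\fg$-modules $V$ for which this structure extends to a semidirect Lie bialgebra $(\fg\oplus\fz)\ltimes V$ with $\fz$ Abelian. They are the Abelian nilradicals of parabolic subalgebras of simple Lie algebras. We give a short proof, uniform in $\fg$ and in the $r$-matrix: the ambient simple Lie algebra is a quotient of the Drinfeld double of the semidirect product.
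\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the following question. All vector spaces are complex and finite-dimensional.

\begin{problem}\label{pr:main}
Let $\fg$ be a simple Lie algebra with a Lie bialgebra structure. For which simple modules $V$ does the cobracket extend, after a center $\fz$ is added to $\fg$, to a cobracket on $(\fg\oplus\fz)\ltimes V$ which preserves the degree in $V$?
\end{problem}

Such extensions are the \emph{semidirect Lie bialgebras} of Zwicknagl \cite{Z2}, who introduced them in order to deform the symmetric algebra $S(V)$ equivariantly. Their quantizations include quantum Euclidean space and the algebras of quantum symmetric and antisymmetric matrices. He obtained the following answer \cite[Main Theorem 1.3 and Theorem 4.8]{Z2}; see Remark \ref{re:list} for the low rank cases.

\begin{maintheorem}[Theorem \ref{th:main}]\label{th:intro}
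Let $\fg$ be a simple Lie algebra with the standard, or any other Belavin--Drinfeld, Lie bialgebra structure, and let $V$ be a nontrivial simple $\fg$-module. The structure extends to a semidirect Lie bialgebra $(\fg\oplus\fz)\ltimes V$ for some Abelian $\fz$ exactly when $(\fg,V)$ or $(\fg,V^*)$ is isomorphic to one of these pairs:
\begin{enumerate}
\item[(i)] $(sl_n,\CC^n)$ or $(sl_n,S^2\CC^n)$ with $n\ge2$, or $(sl_n,\Lambda^2\CC^n)$ with $n\ge3$;
\item[(ii)] $(so_n,\CC^n)$ with $n\ge5$, or $so_{10}$ with a half-spin module;
\item[(iii)] $E_6$ with a $27$-dimensional simple module.
\end{enumerate}
\end{maintheorem}

The only earlier proofs we know are the two in \cite{Z2}, and both proceed by eliminating modules. The first deduces from the co-Jacobi identity that the $r$-matrix gives a Poisson bracket on $S(V)$. It then applies the case-by-case classification of such brackets in \cite{Z1}, and excludes $(sp_{2n},\CC^{2n})$ by a further argument. The second treats the standard structure only. It uses bounds on the highest weight, restriction to Levi subalgebras, and separate arguments for $so_7$, $G_2$ and $sp_{2n}$. In both, the surviving modules are recognized afterwards as the geometrically decomposable modules of Howe \cite{Ho}, that is, as Abelian nilradicals in larger simple Lie algebras.

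We construct the larger Lie algebra directly, so that no module has to be eliminated. The double of a semidirect Lie bialgebra is graded,
$$D=V^*\oplus D_0\oplus V ,$$
with degrees $-1,0,1$. Schur's lemma shows that $D_0$ acts on $V$ through $\fg$ and scalars, and the invariant form shows that $V$ survives modulo the solvable radical of $D$. Hence $V$ is an Abelian nilradical in a simple quotient of $D$. For the converse we write down one Manin triple. Besides Drinfeld's correspondence between Lie bialgebras and Manin triples, we use only textbook facts on semisimple Lie algebras. The Belavin--Drinfeld classification is not needed, and Cartan types enter only when the list is read off from the table of highest roots.

Several ingredients are borrowed. The action of $D(\fg)\cong\fg\oplus\fg$ on $V$, and the observation that one summand acts trivially, appear in \cite[Section 4.3]{Z2}, where they prepare the weight computations. That paper also realizes the examples as parabolic subalgebras. The closest other work is that of Majid \cite[Section 4]{Ma}, continued by Grabowski \cite{Gr}. Starting from a simple module $V$ with $\Lambda^2V$ isotypical, Majid builds a Lie bialgebra $(\fg\oplus\CC)\ltimes V$ and, by double-bosonisation, a simple Lie algebra on $V\oplus\fg\oplus\CC\oplus V^*$. Our Manin triple is the parabolic version of Drinfeld's triple for a Borel subalgebra \cite{Dr}; compare also Delorme \cite{De}. What we add is the passage from an arbitrary semidirect structure to a simple quotient of its double, which replaces the elimination arguments.

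Section \ref{se:doubles} describes the doubles we need, and Section \ref{se:main} proves the theorem. The appendix derives the well-known list of Abelian nilradicals.

\section{Lie Bialgebras and their Doubles}\label{se:doubles}

In this section we fix conventions and compute two doubles.

\subsection{Manin triples}
A \emph{Lie bialgebra} is a Lie algebra $\fp$ with a linear map $\delta:\fp\to\Lambda^2\fp\subset\fp\otimes\fp$ whose transpose is a Lie bracket on $\fp^*$ and which satisfies
\begin{equation}\label{eq:cocycle}
\delta([x,y])=x.\delta(y)-y.\delta(x).
\end{equation}
A \emph{Manin triple} $(D,\fp,\fq)$ consists of a Lie algebra $D$ with a nondegenerate invariant symmetric form $\langle\cdot,\cdot\rangle$ and two complementary isotropic subalgebras $\fp,\fq$. The two notions are equivalent in the following sense.

\begin{proposition}[{Drinfeld \cite{Dr}; see \cite[ch.~4]{ES}}]\label{pr:manin}
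A Manin triple $(D,\fp,\fq)$ makes $\fp$ a Lie bialgebra by
$$\langle\delta(x),\xi\otimes\eta\rangle=\langle x,[\xi,\eta]\rangle,\qquad x\in\fp,\ \ \xi,\eta\in\fq .$$
Every Lie bialgebra $\fp$ arises from a Manin triple, unique up to isomorphism, namely $(D(\fp),\fp,\fp^*)$. Here the double $D(\fp)$ is the space $\fp\oplus\fp^*$ with the natural pairing and the mixed bracket $[x,\xi]=\ad^*_x\xi-\ad^*_\xi x$.
\end{proposition}

\subsection{The double of a simple Lie bialgebra}
From now on $\fg$ is a simple Lie algebra, and $r=\sum_i a_i\otimes b_i\in\fg\otimes\fg$ is a solution of
\begin{equation}\label{eq:CYBE}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0
\end{equation}
such that $\Omega=r+r^{op}$ is invariant and nonzero. Thus $\Omega$ is the Casimir tensor of a nondegenerate invariant symmetric form $B$ on $\fg$. The cobrackets
$$\delta_r(u)=[r,u\otimes1+1\otimes u]$$
are the \emph{Belavin--Drinfeld structures} \cite{BD}, and the standard structure is one of them. The next fact is classical \cite{RS}. We include its verification.

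\begin{lemma}\label{le:simple}
Give $\fg\oplus\fg$ the form $\langle(x,y),(x',y')\rangle=B(x,x')-B(y,y')$, and identify $\fg$ with the diagonal. There is a subalgebra $\hat\fg$ such that $(\fg\oplus\fg,\fg,\hat\fg)$ is the Manin triple of $(\fg,\delta_r)$.
\end{lemma}

\begin{proof}
Put $r_+x=\sum_i B(a_i,x)b_i$ and $r_-x=-\sum_i B(b_i,x)a_i$. Then
$$r_+-r_-=\id,\qquad B(r_+x,y)+B(x,r_-y)=0 .$$
These identities show that the elements $\hat x=(r_-x,r_+x)$ form an isotropic complement $\hat\fg$ to the diagonal, and that $\langle(u,u),\hat x\rangle=-B(u,x)$.

Let $x*y=[r_+x,y]+[x,r_-y]$. Pairing the first two factors of \eqref{eq:CYBE} with $x\otimes y$ gives $[r_+x,r_+y]=r_+(x*y)$. Subtracting $x*y$ from both sides gives $[r_-x,r_-y]=r_-(x*y)$. So $[\hat x,\hat y]=\widehat{x*y}$, and $\hat\fg$ is a subalgebra. Finally,
\begin{align*}
\langle\delta_r(u),\hat x\otimes\hat y\rangle&=B([r_+x,u],y)-B([r_-y,u],x)\\
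&=-B(u,x*y)=\langle(u,u),[\hat x,\hat y]\rangle .\qedhere
\end{align*}
\end{proof}

\subsection{The double of a semidirect Lie bialgebra}
Let $\fg'=\fg\oplus\fz$ with $\fz$ central, and let $V$ be a $\fg'$-module. Grade $\fg'\ltimes V$ by placing $\fg'$ in degree $0$ and the Abelian ideal $V$ in degree $1$.

\begin{definition}\label{def:semidirect}
A Lie bialgebra structure $\delta$ on $\fg'\ltimes V$ is \emph{semidirect} if it preserves degrees, that is, if $\delta(\fg')\subset\Lambda^2\fg'$ and $\delta(V)\subset\fg'\wedge V$. It \emph{extends} $\delta_r$ if $\delta|_\fg=\delta_r$.
\end{definition}

A weaker meaning of ``extends'' leads to the same theorem; see Remark \ref{re:weak}.

\begin{lemma}\label{le:graded}
Let $D$ be the double of a semidirect Lie bialgebra $\fg'\ltimes V$ extending $\delta_r$.

\noindent(a) $D=D_{-1}\oplus D_0\oplus D_1$ is a $\ZZ$-graded Lie algebra, with $D_{-1}=V^*$, $D_0=D(\fg')$ and $D_1=V$.

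\noindent(b) $D_0=\fd\oplus\fc$ is a direct sum of ideals, where $\fd\cong\fg\oplus\fg$ contains $\fg$ as its diagonal.
\end{lemma}

\begin{proof}
The bracket and the cobracket of $\fg'\ltimes V$ preserve degrees. Hence so does the bracket of $D$, if $(\fg')^*$ has degree $0$ and $V^*$ has degree $-1$. This gives (a).

For $x\in\fg$ and $z\in\fz$, identity \eqref{eq:cocycle} reads $x.\delta(z)=0$. Therefore $\delta(\fz)\subset(\Lambda^2\fg')^\fg=\Lambda^2\fz$, and $\fg'=\fg\oplus\fz$ is a direct sum of Lie bialgebras. So $D_0=D(\fg)\oplus D(\fz)$, and (b) follows from Lemma \ref{le:simple}.
\end{proof}

\section{Semidirect Lie Bialgebras and Abelian Nilradicals}\label{se:main}

We now state and prove the classification. A \emph{short grading} of a simple Lie algebra $\fs$ is a $\ZZ$-grading $\fs=\fs_{-1}\oplus\fs_0\oplus\fs_1$ with $\fs_1\ne0$. The Killing form then puts $\fs_i$ in duality with $\fs_{-i}$. The subalgebras $\fs_0\oplus\fs_1$ are precisely the proper parabolic subalgebras with Abelian nilradical, and the Levi factor $\fs_0$ is reductive with one-dimensional center (see the appendix).

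\begin{theorem}\label{th:main}
Let $\delta_r$ be a Belavin--Drinfeld structure on a simple Lie algebra $\fg$, and let $V$ be a nontrivial simple $\fg$-module. The following conditions are equivalent.

\noindent(a) For some $\fg'=\fg\oplus\fz$ with $\fz$ central, and some extension of the action on $V$ to $\fg'$, there is a semidirect Lie bialgebra structure on $\fg'\ltimes V$ extending $\delta_r$.

\noindent(b) $V$ is an Abelian nilradical: $(\fg,V)\cong([\fs_0,\fs_0],\fs_1)$ for a short grading of a simple Lie algebra $\fs$.

\noindent(c) $(\fg,V)$ or $(\fg,V^*)$ is isomorphic to a pair listed in Theorem \ref{th:intro}.

\noindent If they hold, one can take $\dim\fz=1$ and $\delta(\fz)=0$ in (a).
\end{theorem}

The equivalence of (b) and (c) does not involve bialgebras and is Proposition \ref{pr:list}. It remains to compare (a) and (b).

\subsection{From the double to a short grading}

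\begin{proof}[Proof that (a) implies (b)]
Let $D$ and $D_0=\fd\oplus\fc$ be as in Lemma \ref{le:graded}, and let $\rho:D_0\to gl(V)$ be the adjoint action on $D_1=V$.

\emph{Step 1: $\rho(D_0)\subset\rho(\fg)+\CC\,\id$.}
The ideal $\fc$ commutes with $\fg$, so it acts by scalars by Schur's lemma. As a module over $\fd=\fg\oplus\fg$ the space $V$ is simple, hence an outer tensor product $V_1\otimes V_2$ of simple $\fg$-modules. Suppose that both factors are nontrivial, and so faithful. Then $\Omega$ acts as a nonzero element of $sl(V_1)\otimes sl(V_2)$. This operator has trace zero and commutes with the diagonal $\fg$, contrary to Schur's lemma. Thus one summand of $\fd$ acts trivially, and $\rho(\fd)=\rho(\fg)$.

\emph{Step 2: the solvable radical $J$ of $D$ meets $V$ trivially.}
The radical is stable under the automorphisms which multiply $D_i$ by $t^i$, $t\in\CC^\times$, so it is graded. Since $\fd$ is a semisimple ideal of $D_0$, we have $[\fg,J_0]\subset\fd\cap J=0$. By invariance of the form,
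$$\langle\fg,J_0\rangle=\langle[\fg,\fg],J_0\rangle=\langle\fg,[\fg,J_0]\rangle=0,
\qquad
\langle\fg,[V,V^*]\rangle=\langle[\fg,V],V^*\rangle\ne0 .$$
Hence $[V,V^*]\not\subset J$, and so $V\not\subset J$. As $V$ is simple, $J\cap V=0$.

\emph{Step 3: the simple quotient.}
The semisimple Lie algebra $D/J$ is graded in degrees $-1,0,1$, and its part of degree $1$ is $V$. Its degree derivation is inner, so its simple ideals are graded. Their parts of degree $1$ are $\fg$-submodules with direct sum $V$. Therefore one simple ideal $\fs$ has $\fs_1=V$. The other simple ideals commute with $V$, so the image of $\fs_0$ in $gl(V)$ is $\rho(D_0)$.

The kernel of $\fs_0\to gl(V)$ also annihilates $\fs_{-1}\cong\fs_1^*$. It is thus a proper ideal of $\fs$, hence zero. So $\fs_0\cong\rho(D_0)$, and by Step 1 this identifies $[\fs_0,\fs_0]$ with $\rho(\fg)\cong\fg$, compatibly with the actions on $V$.
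\end{proof}

\subsection{From a short grading to a Manin triple}

\begin{proof}[Proof that (b) implies (a)]
Write $\fs_0=\fg\oplus\fz$, where $\fz$ is the center. The Killing form of $\fs$ is nondegenerate on $\fs_0$ and makes $\fg=[\fg,\fg]$ orthogonal to $\fz$. So it is nondegenerate on each of them, and a multiple of it extends $B$. Denote this multiple by $B$ as well. Consider the direct sum of Lie algebras
$$D=\fs\oplus\fs_0,\qquad\langle(x,y),(x',y')\rangle=B(x,x')-B(y,y'),$$
graded by $D_0=\fs_0\oplus\fs_0$ and $D_{\pm1}=\fs_{\pm1}\oplus0$. In $D_0$ put
$$\fp_0=\{(x,x):x\in\fs_0\},\qquad\fq_0=\hat\fg\oplus\{(z,-z):z\in\fz\}.$$
Then $(D_0,\fp_0,\fq_0)$ is the direct sum of the Manin triple of Lemma \ref{le:simple} and an Abelian one. Its cobracket is $\delta_r$ on $\fg$ and zero on $\fz$.

The spaces $D_{\pm1}$ are Abelian, isotropic, stable under $D_0$ and orthogonal to $D_0$. Hence
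$$(D,\ \fp_0\oplus D_1,\ \fq_0\oplus D_{-1})$$
is again a Manin triple. It defines a cobracket on $\fp_0\oplus D_1\cong(\fg\oplus\fz)\ltimes V$, the transpose of the graded bracket of $\fq_0\oplus D_{-1}$. This cobracket therefore preserves degrees, and in degree $0$ it is the one just described. We obtain (a) together with the last assertion of the theorem.
\end{proof}

We close with two comments on the statement.

\begin{remark}\label{re:weak}
In (a) one might ask only that the $\Lambda^2\fg$-component of $\delta|_\fg$ be $\delta_r$, so that $\fg$ is a quotient of the Lie bialgebra $\fg'$ (such cobrackets on $\fg'$ are studied in \cite{FJ}). Lemma \ref{le:graded}(b), and with it the theorem, remains true.

Indeed, $\delta(\fz)\subset\Lambda^2\fz$ as before. Let $\fg^*\subset(\fg')^*$ be the annihilator of $\fz$, so that $\fa=\fg'\oplus\fg^*$ is the orthogonal of $\fz$ in $D_0$. The formula for the mixed bracket gives $[\fa,\fz]=0$. Then $\langle[D_0,\fa],\fz\rangle=0$, so $\fa$ is an ideal of $D_0$. Now $(\fa/\fz,\fg,\fg^*)$ is a Manin triple for $\delta_r$, so $\fa$ is a central extension of $\fg\oplus\fg$. Hence $\fd=[\fa,\fa]\cong\fg\oplus\fg$ is an ideal of $D_0$ with diagonal $\fg$. Being semisimple, it is a direct summand.
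\end{remark}

\begin{remark}\label{re:list}
The list in \cite[Theorem 4.8]{Z2} also names $(sp_4,V_{\omega_2})$ and the half-spin modules of $so_8$. These pairs are isomorphic to $(so_5,\CC^5)$ and, by triality, to $(so_8,\CC^8)$, so they are covered by (c). The same holds for $(so_3,\CC^3)\cong(sl_2,S^2\CC^2)$.

The entry $(so_5,V_{\omega_2})$ of that list is a slip and should be removed. It is the pair $(sp_4,\CC^4)$, which is absent from \cite[Main Theorem 1.3]{Z2} and is excluded in \cite[Section 4.3]{Z2}, in agreement with Theorem \ref{th:main}.
\end{remark}

\section{Appendix: Short Gradings of Simple Lie Algebras}

The material of this section is classical; see for instance \cite{RRS}.

The degree derivation of a $\ZZ$-graded simple Lie algebra $\fs$ is $\ad\,h$ for a semisimple element $h$. Choose a Cartan subalgebra containing $h$, and simple roots $\alpha_i$ such that the integers $\alpha_i(h)$ are nonnegative. If $\theta=\sum_i m_i\alpha_i$ is the highest root, the top degree is $\sum_i m_i\alpha_i(h)$, and all $m_i\ge1$. The short gradings are therefore given by $\alpha_i(h)=\delta_{ik}$, where $k$ is a node with $m_k=1$. In that case $\fs_0$ is reductive with center $\CC h$, and the Dynkin diagram of $[\fs_0,\fs_0]$ is obtained by deleting $k$.

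Every proper parabolic subalgebra is $\fs_{\ge0}$ for a grading with all $\alpha_i(h)\in\{0,1\}$, and its nilradical $\fs_{>0}$ is then generated by $\fs_1$. So the nilradical is Abelian exactly when this grading is short.

\begin{proposition}\label{pr:list}
Up to isomorphism, the pairs $([\fs_0,\fs_0],\fs_1)$ which come from short gradings and have $[\fs_0,\fs_0]$ simple are those of Theorem \ref{th:intro} and their duals.
\end{proposition}

\begin{proof}
Reversing the grading replaces $\fs_1$ by its dual, so we may work up to duality. A highest weight vector of the $\fs_0$-module $\fs_1$ commutes with $\fs_1$, hence with all positive root vectors, and so has weight $\theta$. Thus $\fs_1$ is simple. Its lowest weight is $\alpha_k$.

The algebra $[\fs_0,\fs_0]$ is simple if and only if the node $k$ has exactly one neighbor $j$. Then $\fs_1^*$ has highest weight $-\alpha_k(\alpha_j^\vee)\,\omega_j$, where $\omega_j$ is the fundamental weight of $[\fs_0,\fs_0]$ at $j$. The table lists all such nodes with $m_k=1$. The numbering and the coefficients are those of \cite[Planches I--IX]{Bo}.
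$$
\begin{array}{l|l|l|l|l}
\fs & (m_i) & k & [\fs_0,\fs_0] & \fs_1\text{ or }\fs_1^*\\ \hline
A_n,\ n\ge2 & 1,\dots,1 & 1,\ n & sl_n & \CC^n\\
B_n,\ n\ge3 & 1,2,\dots,2 & 1 & so_{2n-1} & \CC^{2n-1}\\
C_n,\ n\ge2 & 2,\dots,2,1 & n & sl_n & S^2\CC^n\\
D_n,\ n\ge4 & 1,2,\dots,2,1,1 & 1 & so_{2n-2} & \CC^{2n-2}\\
 & & n-1,\ n & sl_n & \Lambda^2\CC^n\\
E_6 & 1,2,2,3,2,1 & 1,\ 6 & so_{10} & \text{half-spin}\\
E_7 & 2,2,3,4,3,2,1 & 7 & E_6 & \CC^{27}
\end{array}
$$
For $E_8$, $F_4$ and $G_2$ no coefficient equals $1$. Since $\Lambda^2\CC^3\cong(\CC^3)^*$, the last two columns give the list of Theorem \ref{th:intro}.
\end{proof}

\end{document}
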